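# Sharp curvature conditions on the Wasserstein space over a closed Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider stochastic differential equations (SDEs) on the Wasserstein space $\mathscr P(M)$ of a closed Riemannian manifold. Martin recently proved that a curvature condition $\mathrm{IWC}(K)$ is sufficient for contraction of the semigroup and, when $K>0$, for ergodicity. We replace it by conditions which are necessary and sufficient. First, for every $p\in(1,\infty)$ and arbitrarily degenerate noise, we determine the optimal $\mathbf W_p$-contraction constant. For $p=2$ we deduce a Talagrand inequality, which strengthens the local Poincaré inequality. Second, for non-degenerate noise, we show that exponential ergodicity is equivalent to the positivity of one averaged curvature, computed at Dirac masses. This criterion allows interactions of any size and can be met on every closed manifold, whereas $\mathrm{IWC}(K)$ with $K>0$ forces $M$ to be simply connected.

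**Contents.** 1. Introduction. 2. Background on the Wasserstein space. 3. Stochastic calculus on $\mathscr P$. 4. Sharp curvature conditions and consequences. 5. Examples. A. Appendix. Notation table.

## 1. Introduction

For Brownian motion with drift, the curvature condition of Bakry and Émery [BE85] is equivalent to a gradient estimate and to Wasserstein contraction, see [vRS05], [Kuw10]. For general diffusions, Cattiaux and Guillin [CG14] obtained a sufficient condition from the synchronous coupling, and Baudoin [Bau16] used a Bochner inequality for a metric unrelated to the noise. Veysseire [Vey11] computed the coarse Ricci curvature of a finite-dimensional diffusion by optimizing over Gaussian couplings. Recently, Wu [Wu26] gave a sufficient condition for $W_2$-contraction on finite-dimensional manifolds in which the noise is rotated by a skew-symmetric matrix.

Measure-valued diffusions transported by a common noise were studied on $\mathbb R^d$ by Dorogovtsev [Dor03] and Wang [Wan19]. Under a dissipativity assumption, Wang proved exponential convergence to an invariant law carried by Dirac masses. On a closed manifold, Martin [Mar26] introduced the condition $\mathrm{IWC}(K)$. His main theorem states that it implies $\mathbf W_2$-contraction, a gradient estimate, a local Poincaré inequality and, if $K>0$, convergence to a unique invariant law.

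When the coefficients do not depend on the measure, the collapse of a stochastic flow is governed by its top Lyapunov exponent, by the work of Baxendale and Stroock [BS88], [Bax91]. The analogous quantity for interacting oscillators is known in physics as the evaporation exponent [PPM01]; see also [PGRP16] for the competition between common noise and repulsion. Agazzi et al. [ABMSR26] give a sufficient condition for synchronization in an interacting model on the sphere. Gess, Gvalani and Hu [GGH26] treat McKean–Vlasov equations whose measure argument is deterministic.

This paper turns both halves of Martin's theorem into characterizations. For contraction, we bring the optimization over couplings of [Vey11], [Wu26] to the Wasserstein space and prove that the resulting constant is exact. For ergodicity, we adapt the small-moment method of [BS88]. The additional difficulty is that a measure close to a Dirac mass may have a little mass far away, and this mass acts on the coefficients.

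### 1.1. Conventions

Manifolds are connected. We fix $p\in(1,\infty)$ and $q=p/(p-1)$. Unless otherwise stated, sums over $i,j$ run from $1$ to $N$. For a unit vector $e$ of a Hilbert space, set
$$|Y|_{p,e}^2=|Y|^2+(p-2)\langle Y,e\rangle^2 .$$
This is the square of an equivalent norm. Since $(p-1)(q-1)=1$,
$$2\langle H,Y\rangle\le |H|_{q,e}^2+|Y|_{p,e}^2. \tag{1.1}$$

For a Lipschitz function $F$ on a metric space, let
$$S_rF(x)=\sup_{0<d(x,y)<r}\frac{|F(y)-F(x)|}{d(x,y)},\qquad |\partial F|=\lim_{r\downarrow0}S_rF .$$
Take an optimal coupling of two laws and distinguish the events $\{d<r\}$ and $\{d\ge r\}$. As in [Kuw10], this gives
$$|\vartheta'(F)-\vartheta(F)|\le \|S_rF\|_{L^q(\vartheta)}W_p(\vartheta,\vartheta')+\mathrm{Lip}(F)\,r^{1-p}\,W_p^p(\vartheta,\vartheta'). \tag{1.2}$$

### 1.2. The finite-dimensional result

Let $A_0,\dots,A_N$ be $\mathcal C^3$ vector fields on a closed Riemannian manifold $E$. Let $\mathrm P_t$ be the semigroup generated by $Lf=A_0f+\frac12\sum_i\mathrm{Hess}f(A_i,A_i)$. For smooth $f$, the function $\mathrm P_tf$ has three jointly continuous space derivatives and solves the backward equation; see [Kry80, Chapter 2].

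At a point where $U=\nabla f\ne0$, put $e=U/|U|$, $H_i=\nabla_{A_i}\nabla f$ and
$$G_q(f)=\sum_i\Big(\langle R(U,A_i)A_i,U\rangle+|H_i|^2_{q,e}-2\langle H_i,\nabla_UA_i\rangle\Big)-2\langle\nabla_UA_0,U\rangle. \tag{1.3}$$
This depends continuously on the $2$-jet of $f$. The next statement follows the arguments of [BE85], [Bau16] and [Kuw10].

**Proposition 1.1.** *For $f\in\mathcal C^\infty(E)$, consider the properties*

(a) *$G_q(f)\ge K|\nabla f|^2$ on $\{\nabla f\neq0\}$;*

(b) *$|\nabla \mathrm P_tf|^q\le e^{-qKt/2}\,\mathrm P_t|\nabla f|^q$ for all $t\ge0$.*

*For each $f$, (b) implies (a). If (a) holds for all $f$, then so does (b), and*
$$W_p(\delta_x\mathrm P_t,\delta_y\mathrm P_t)\le e^{-Kt/2}d(x,y). \tag{1.4}$$

*Proof.* The Ricci identity gives
$$L|\nabla f|^2-2\langle\nabla f,\nabla Lf\rangle=G_2(f).$$
Since $A_i|\nabla f|^2=2\langle H_i,U\rangle$, the chain rule yields
$$L|\nabla f|^q-q|\nabla f|^{q-2}\langle\nabla f,\nabla Lf\rangle=\tfrac q2|\nabla f|^{q-2}G_q(f).$$
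Differentiating (b) at $t=0$ therefore gives (a).

Suppose that (a) holds for all $f$. Then $w=e^{qKt/2}|\nabla\mathrm P_tf|^q$ satisfies $(\partial_t-L)w\le0$ on $\{w>0\}$. Let $g\ge|\nabla f|^q$ be smooth. A positive maximum of $w-\mathrm P_tg-\varepsilon t$ on $[0,T]\times E$ would be attained where $t>0$ and $w>0$. This is impossible, since $\partial_t-L$ applied to this function is at most $-\varepsilon$ there. Hence (b) holds.

For Lipschitz $f$, the function $Q_sf(x)=\inf_y\{f(y)+d^p(x,y)/(ps^{p-1})\}$ is Lipschitz in $(s,x)$ and solves $\partial_sQ+|\nabla Q|^q/q=0$ almost everywhere. The Hamiltonian is convex, so mollification in charts gives a smooth $\psi$ with $|\psi-Q|\le\varepsilon$ and $\partial_s\psi+|\nabla\psi|^q/q\le\varepsilon$ on $[0,1]\times E$. Along a minimizing geodesic $\gamma$ from $x$ to $y$, (b) and Young's inequality give
$$\frac{d}{ds}\mathrm P_t\psi_s(\gamma_s)\le\varepsilon+\frac1p\big(e^{-Kt/2}d(x,y)\big)^p .$$
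Integrate, let $\varepsilon\to0$ and apply Kantorovich duality. ∎

### 1.3. Structure of the paper

Section 2 fixes the geometric setting. Section 3 introduces the SDE (3.1), its semigroup $\bar{\mathrm P}_t$ and its particle systems. Section 4 defines the condition $\mathrm{IWC}^\sharp_p(K)$ and the averaged curvatures $\kappa_-\le\kappa_+$, and proves the following results.

**Theorem 1.2** (Summary of Theorem 4.1 and Proposition 4.3). *For $K\in\mathbb R$, the following are equivalent:*

- *the condition $\mathrm{IWC}_p^\sharp(K)$;*
- *$\mathbf W_p(\vartheta_1\bar{\mathrm P}_t,\vartheta_2\bar{\mathrm P}_t)\le e^{-Kt/2}\mathbf W_p(\vartheta_1,\vartheta_2)$ for all $t,\vartheta_1,\vartheta_2$;*
- *$|\partial\bar{\mathrm P}_tF|^q\le e^{-qKt/2}\bar{\mathrm P}_t|\partial F|^q$ for all $t$ and all Lipschitz $F$.*

*The condition $\mathrm{IWC}(K)$ implies $\mathrm{IWC}^\sharp_2(K)$. The latter implies a local Talagrand inequality, and the local Poincaré inequality with at most half the constant of [Mar26].*

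**Theorem 1.3** (Summary of Theorem 4.4 and Corollary 4.7). *Under the non-degeneracy assumption (ND), $\kappa_->0$ implies exponential ergodicity. Without (ND), exponential ergodicity implies $\kappa_+>0$, and $\kappa_+<0$ implies that there are uncountably many mutually singular invariant laws. If the potentials in (ND) span all first and second derivatives at each point, then $\kappa_-=\kappa_+=:\kappa$, and exponential ergodicity holds if and only if $\kappa>0$.*

Section 5 shows that both improvements are strict. It also proves, on every $M$, an equivalence for lifted equations which [Mar26] obtains only on the circle.

## 2. Background on the Wasserstein space

Let $M$ be a closed Riemannian manifold, with unit tangent bundle $SM$. The space $\mathscr P=\mathscr P(M)$ is compact for $W_2$. The set $\mathscr P_\infty$ of measures with a smooth positive density is dense in it. We write $\mathbf W_p$ for the $p$-Wasserstein distance on $\mathscr P(\mathscr P)$ built on $W_2$. The scalar product of $L^2(M,TM;\mu)$ is $\langle\cdot,\cdot\rangle_\mu$, and $\Pi_\mu$ is the orthogonal projection onto the closure of the gradients.

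**Vector fields.** We keep the assumptions of [Mar26, §4.3]. For $i=0,\dots,N$, we have $Z_i(x,\mu)=\nabla_x\phi_i(x,\mu)$. The function $\phi_i$ and its Lions derivatives up to order three are smooth in the space variables, with jointly continuous derivatives. Below, $\nabla Z_i$ always denotes the derivative in $x$ at fixed $\mu$. For a continuous vector field $U$, set
$$D_UZ_i(x)=\nabla_{U(x)}Z_i(x,\mu)+\int_M\partial_\mu Z_i(x,\mu)(y)\,U(y)\,d\mu(y).$$
The integral is a gradient in $x$.

For $\mu\in\mathscr P_\infty$ and a smooth gradient $U$, the Levi-Civita connection and the curvature of Otto's metric satisfy ([Lot08], [Mar26, §2])
$$\bar\nabla_UZ_i=\Pi_\mu D_UZ_i,\qquad \langle\bar R(U,Z_i)Z_i,U\rangle_\mu=\langle R(U,Z_i)Z_i,U\rangle_\mu+3|\mathcal N_i|_\mu^2, \tag{2.1}$$
where $\mathcal N_i=\Pi_\mu^\perp\nabla_UZ_i=\Pi_\mu^\perp D_UZ_i$.

**Cylinder functions.** These are the functions $F(\mu)=g(\mu(f_1),\dots,\mu(f_k))$ with $g$ and the $f_l$ smooth. Their gradient is $\bar\nabla F=\sum_l\partial_lg\,\nabla f_l$. As for any function in $\mathcal C^1(\mathscr P)$, we have $|\partial F|(\mu)=|\bar\nabla F(\mu)|_\mu$.

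## 3. Stochastic calculus on $\mathscr P$

### 3.1. The equation

The SDE on $\mathscr P$ driven by the $Z_i$ is solved by $\mu_t=\varphi_t(\cdot,\mu)_*\mu$, where
$$d^\nabla\varphi_t=\sum_iZ_i(\varphi_t,\mu_t)\,dW^i_t+Z_0(\varphi_t,\mu_t)\,dt,\qquad\varphi_0(x,\mu)=x. \tag{3.1}$$
Embed $M$ isometrically in $\mathbb R^d$ and extend the equation. We use the following facts from [Wan19] and [Mar26, §3]. The equation is well posed, $\varphi_t(\cdot,\mu)$ is smooth, and $\bar{\mathrm P}_tF(\mu)=\mathbb EF(\mu_t)$ is a Feller semigroup. Moreover, for $t\le T$,
$$\begin{aligned}\mathbb E\big[W_2^2(\mu_t,\nu_t)&+|\varphi_t(x,\mu)-\varphi_t(y,\nu)|^2+|D_x\varphi_t(x,\mu)-D_x\varphi_t(y,\nu)|^2\big]\\&\le C_T\big(|x-y|^2+W_2^2(\mu,\nu)\big).\end{aligned} \tag{3.2}$$

For $u\in S_xM$, the process $v_t=D_x\varphi_t(x,\mu)u$ solves the derivative equation
$$D^\nabla v_t=\sum_i\nabla_{v_t}Z_i\,dW_t^i+\Big(\nabla_{v_t}Z_0-\frac12\sum_iR(v_t,Z_i)Z_i\Big)dt .$$
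For real $r$, define
$$h_r(u,\mu)=\sum_i\Big(\langle R(u,Z_i)Z_i,u\rangle-|\nabla_uZ_i|^2-(r-2)\langle\nabla_uZ_i,u\rangle^2\Big)-2\langle\nabla_uZ_0,u\rangle ,$$
which is nonincreasing in $r$. With $u_t=v_t/|v_t|$, Itô's formula gives
$$d\log|v_t|=\sum_i\langle\nabla_{u_t}Z_i,u_t\rangle\,dW^i_t-\tfrac12h_0(u_t,\mu_t)\,dt. \tag{3.3}$$

### 3.2. Particle systems

Give $M^n$ the product metric divided by $n$, with distance $d_n$. The map $\mathbf x\mapsto\mu_{\mathbf x}=\frac1n\sum_k\delta_{x_k}$ is $1$-Lipschitz, and $W_2(\mu_{\mathbf x},\mu_{\mathbf y})=d_n(\mathbf x,\mathbf y)$ after a relabelling of $\mathbf y$.

The fields $A_i(\mathbf x)=(Z_i(x_k,\mu_{\mathbf x}))_k$ are $\mathcal C^3$. They define a diffusion on $M^n$, with semigroup $\mathrm P^n_t$, whose empirical measure solves (3.1). For a cylinder function $F$, put $F_n(\mathbf x)=F(\mu_{\mathbf x})$. Evaluation at the atoms identifies $\bar\nabla F$ with $\nabla F_n$, and $D_UZ_i$ with $\nabla_UA_i$.

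We say that **(B)** holds if property (a) of Proposition 1.1 holds for every $n$ and every $f\in\mathcal C^\infty(M^n)$.

**Lemma 3.1.** *It suffices to check (B) for the functions $F_n$.*

*Proof.* Suppose that the points $x_k$ are distinct. Take for the $f_l$ the local coordinates around the $x_k$, multiplied by $n$ and cut off in disjoint balls. The numbers $\mu_{\mathbf y}(f_l)$ then form a chart of $M^n$ near $\mathbf x$. Hence every $2$-jet at $\mathbf x$ is that of some $F_n$. Such configurations are dense, and (1.3) is continuous in the jet. ∎

### 3.3. Two points in the same flow

Let $\widehat M$ be the closure of $\{(x,y,\frac{y-x}{|y-x|}):x\ne y\}$ in $M^2\times\mathbb S^{d-1}$. This compact space is $M^2$ with the diagonal replaced by $SM$. For $x\ne y$, set
$$\ell_t(x,y,\mu)=\log\frac{d(\varphi_t(x,\mu),\varphi_t(y,\mu))}{d(x,y)} .$$
On $SM\times\mathscr P$, set $\ell_t=\log|v_t|$.

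**Lemma 3.2.** *For all $k$ and $T$, the expectation $\mathbb Ee^{k|\ell_t|}$ is bounded on $[0,T]\times\widehat M\times\mathscr P$. For fixed $t\geq0$ and $r\in\mathbb R$, the functions $\mathbb E\ell_t$ and $\mathbb Ee^{r\ell_t}$ are continuous on $\widehat M\times\mathscr P$.*

*Proof.* Both points see the same measure $\mu_t$, and the coefficients are uniformly Lipschitz in space. Thus $\log|\varphi_t(x,\mu)-\varphi_t(y,\mu)|$ has uniformly bounded drift and diffusion coefficients. In particular the points never meet. The moment bound follows because the chordal and geodesic distances are comparable. On $SM$ it follows from (3.3).

By uniform integrability, it remains to prove continuity in probability. Off $SM$, this follows from (3.2). At points of $SM$, apply (3.2) to
$$\frac{\varphi_t(y,\mu)-\varphi_t(x,\mu)}{|y-x|}=\int_0^1D_x\varphi_t(x+s(y-x),\mu)\frac{y-x}{|y-x|}\,ds,$$
and use that $d(a,b)/|a-b|\to1$ as $|a-b|\to0$. ∎

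## 4. Sharp curvature conditions and consequences

### 4.1. The optimal contraction constant

For $\mu\in\mathscr P_\infty$ and a smooth gradient $U$ with $|U|_\mu=1$, define
$$\mathfrak C_p(U)=\sum_i\langle\bar R(U,Z_i)Z_i,U\rangle_\mu-2\langle\bar\nabla_UZ_0,U\rangle_\mu-\min_{a\in\mathfrak{so}(N)}\sum_i\Big|\bar\nabla_UZ_i+\sum_ja_{ij}Z_j\Big|^2_{p,U},$$
the last norm being taken in $L^2(\mu)$. We say that $\mathrm{IWC}^\sharp_p(K)$ holds if $\mathfrak C_p(U)\ge K$ for all such $\mu$ and $U$. We write $K_p=\inf\mathfrak C_p$.

Martin's condition $\mathrm{IWC}(K)$ is obtained by taking $p=2$ and replacing the minimum by the value at $a=0$. It therefore implies $\mathrm{IWC}_2^\sharp(K)$.

For any $\mu\in\mathscr P$ and any continuous vector field $U$ with $|U|_\mu=1$, define $\mathfrak c_p(U)$ by the same formula, with $R$ and $D_U$ in place of $\bar R$ and $\bar\nabla_U$. When both quantities are defined, (2.1) gives
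$$\mathfrak C_p(U)=\mathfrak c_p(U)+4\sum_i|\mathcal N_i|^2_\mu. \tag{4.1}$$
The choice $a=0$ shows that $\mathfrak c_p$ is bounded below, so $K_p$ is finite.

**Theorem 4.1.** *For $K\in\mathbb R$, the following are equivalent.*

(i) *$\mathrm{IWC}^\sharp_p(K)$ holds.*

(ii) *$\mathfrak c_p(U)\ge K$ for all $\mu\in\mathscr P$ and all continuous $U$ with $|U|_\mu=1$.*

(iii) *$\mathbf W_p(\vartheta_1\bar{\mathrm P}_t,\vartheta_2\bar{\mathrm P}_t)\le e^{-Kt/2}\mathbf W_p(\vartheta_1,\vartheta_2)$ for all $t\ge0$ and $\vartheta_1,\vartheta_2\in\mathscr P(\mathscr P)$.*

(iv) *$|\partial\bar{\mathrm P}_tF|^q\le e^{-qKt/2}\bar{\mathrm P}_t|\partial F|^q$ for all $t\geq 0$ and all Lipschitz $F$.*

*If they hold with $K>0$, there is a unique invariant law, and it attracts every initial law at rate $e^{-Kt/2}$ in $\mathbf W_p$.*

*Proof.* By (4.1), (ii) implies (i). The implication (B) ⇒ (ii) is proved in Appendix A.1. The following four steps complete the equivalence.

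*(i) ⇒ (B).* Let $F$ be a cylinder function and $U=\bar\nabla F(\mu)$. Put
$$H_i=\nabla_{Z_i}U+\sum_{k,l}\partial_{kl}g\,\langle\nabla f_k,Z_i\rangle_\mu\nabla f_l .$$
Where $|U|_\mu>0$, set $e=U/|U|_\mu$ and
$$\bar G(\mu)=\sum_i\Big(\langle R(U,Z_i)Z_i,U\rangle_\mu+|H_i|_{q,e}^2-2\langle H_i,D_UZ_i\rangle_\mu\Big)-2\langle D_UZ_0,U\rangle_\mu .$$
This function is continuous in $\mu$, and $\bar G(\mu_{\mathbf x})=G_q(F_n)(\mathbf x)$. By density and Lemma 3.1, it suffices to prove $\bar G(\mu)\ge K|U|_\mu^2$ for $\mu\in\mathscr P_\infty$. By homogeneity we may assume $|U|_\mu=1$.

Since $U$ and $Z_i$ are gradients, $\nabla_{Z_i}U+\nabla_UZ_i=\nabla\langle U,Z_i\rangle$. Hence $\Pi^\perp_\mu H_i=-\mathcal N_i$, and
$$|H_i|^2_{q,U}-2\langle H_i,D_UZ_i\rangle_\mu=|\Pi_\mu H_i|^2_{q,U}-2\langle\Pi_\mu H_i,\bar\nabla_UZ_i\rangle_\mu+3|\mathcal N_i|^2_\mu .$$
By (2.1), the last term turns $R$ into $\bar R$.

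The matrix $\langle\Pi_\mu H_i,Z_j\rangle_\mu=\langle H_i,Z_j\rangle_\mu$ is symmetric. After summing over $i$, we may therefore replace $\bar\nabla_UZ_i$ by $\bar\nabla_UZ_i+\sum_ja_{ij}Z_j$, for any $a\in\mathfrak{so}(N)$. Now (1.1) gives $\bar G(\mu)\ge\mathfrak C_p(U)\ge K$.

*(B) ⇒ (iii).* By (1.4) on $M^n$,
$$\mathbf W_p(\delta_\mu\bar{\mathrm P}_t,\delta_\nu\bar{\mathrm P}_t)\le e^{-Kt/2}W_2(\mu,\nu)$$
whenever $\mu$ and $\nu$ are empirical measures of $n$ points. By density and the Feller property, this holds for all $\mu,\nu$. Integrate it against an optimal coupling of $\vartheta_1$ and $\vartheta_2$, using the convexity of $\mathbf W_p^p$.

*(iii) ⇒ (iv).* Apply (1.2) to $\delta_\mu\bar{\mathrm P}_t$ and $\delta_\nu\bar{\mathrm P}_t$, and divide by $W_2(\mu,\nu)$. Let $\nu\to\mu$, then $r\to0$.

*(iv) ⇒ (B).* For a cylinder function $F$ we have $|\nabla\mathrm P^n_tF_n|(\mathbf x)\le|\partial\bar{\mathrm P}_tF|(\mu_{\mathbf x})$ and $|\nabla F_n|(\mathbf x)=|\partial F|(\mu_{\mathbf x})$. So $F_n$ satisfies property (b) of Proposition 1.1, hence property (a). Lemma 3.1 gives (B).

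The last assertion follows from Banach's fixed point theorem, since the maps $\vartheta\mapsto\vartheta\bar{\mathrm P}_t$ commute. ∎

In particular $\inf\mathfrak C_p=\inf\mathfrak c_p$. Thus the additional positive curvature of the Wasserstein space in (4.1) never improves the constant.

**Corollary 4.2.** *We have $h_p\ge K_p$ on $SM\times\mathscr P$. If $K_p>0$ for some $p$, then $M$ is simply connected.*

*Proof.* By continuity we may take $\mu\in\mathscr P_\infty$. Extend $u\in S_xM$ to a unit vector field near $x$. Let $U_k=\chi_ku$, where $\mu(\chi_k^2)=1$ and the supports of the bump functions $\chi_k$ shrink to $x$.

Then $U_k\to0$ in $L^1(\mu)$, so $D_{U_k}Z_i-\nabla_{U_k}Z_i\to0$ uniformly. For the same reason, the projections of $U_k$ and $\nabla_{U_k}Z_i$ on the finite-dimensional span of the $Z_j(\cdot,\mu)$ tend to zero. The minimum over $a$ thus differs by $o(1)$ from the value at $a=0$. Since $\chi_k^2\mu\to\delta_x$, we obtain $\mathfrak c_p(U_k)\to h_p(u,\mu)$. Apply Theorem 4.1(ii).

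For the second assertion we use the argument of [ER96]. Since $h_1\ge h_p\ge K_p$, equation (3.3) gives $\mathbb E|v_t|\le e^{-K_pt/2}$. The expected length of the image of a smooth loop under $\varphi_t(\cdot,\mu)$ therefore tends to zero. The loop is then homotopic to arbitrarily short loops, so it is contractible. ∎

### 4.2. Talagrand and Poincaré inequalities

Let $H(\cdot|\cdot)$ denote relative entropy, and set
$$C(K,t)=\int_0^te^{-Ks}ds,\qquad \sigma^2=\sup_{\mu}\ \sup_{\beta\in\mathbb R^N,\,|\beta|=1}\Big|\sum_i\beta_iZ_i\Big|_\mu^2 .$$
The use of Girsanov's theorem below follows [DGW04], and the linearization follows [OV00]. The synchronous coupling need not contract under our hypothesis, so we use it only over short time intervals.

**Proposition 4.3.** *Assume $\mathrm{IWC}_2^\sharp(K)$. For all $\mu\in\mathscr P$, $t>0$, $\vartheta\in\mathscr P(\mathscr P)$ and Lipschitz $F$,*
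$$\mathbf W_2^2(\vartheta,\delta_\mu\bar{\mathrm P}_t)\le2\sigma^2C(K,t)\,H(\vartheta\,|\,\delta_\mu\bar{\mathrm P}_t), \tag{4.2}$$
$$\bar{\mathrm P}_t(F^2)-(\bar{\mathrm P}_tF)^2\le\sigma^2C(K,t)\,\bar{\mathrm P}_t|\partial F|^2. \tag{4.3}$$

*Proof.* Let $X$ be the diffusion on $M^n$ started at $\mathbf x$. Let $g>0$ be smooth with $\mathbb Eg(X_t)=1$, and put $\mathbb Q=g(X_t)\mathbb P$. The processes $\beta^i_s=A_i(\log\mathrm P^n_{t-s}g)(X_s)$ are bounded, and $\widetilde W=W-\int\beta\,ds$ is a $\mathbb Q$-Brownian motion. If $\theta_s$ is the law of $X_s$ under $\mathbb Q$, then
$$H(\theta_t|\delta_{\mathbf x}\mathrm P^n_t)=\tfrac12\,\mathbb E_{\mathbb Q}\int_0^t|\beta_s|^2ds .$$

Let $X'$ start from $X_s$ at time $s$ and solve the equation driven by $\widetilde W$. Its law at time $s+h$ is $\theta_s\mathrm P^n_h$. In an isometric embedding of $M^n$, Gronwall's lemma gives $\|X_{s+h}-X'_{s+h}\|_{L^4}=O(h)$. Inserting this bound in the equations gives
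$$X_{s+h}-X'_{s+h}=\int_s^{s+h}\sum_i\beta_r^iA_i(X_r)\,dr+O_{L^2}(h^{3/2}).$$
Since $d_n(a,b)\le|a-b|+C|a-b|^2$, we obtain, uniformly in $s$,
$$W_2(\theta_{s+h},\theta_s\mathrm P^n_h)\le\sigma\int_s^{s+h}\|\beta_r\|_{L^2(\mathbb Q)}dr+O(h^{3/2}).$$
Apply $\mathrm P^n_{t-s-h}$, which satisfies (1.4) because (B) holds. Sum over a partition of $[0,t]$ and let its mesh tend to zero. This gives
$$W_2(\theta_t,\delta_{\mathbf x}\mathrm P_t^n)\le\sigma\int_0^te^{-K(t-s)/2}\|\beta_s\|_{L^2(\mathbb Q)}ds\le\big(2\sigma^2C(K,t)H(\theta_t|\delta_{\mathbf x}\mathrm P^n_t)\big)^{1/2}.$$

Take $g$ proportional to $F_n$, where $F$ is a positive cylinder function. Project to $\mathscr P$ and let $\mu_{\mathbf x}\to\mu$. This proves (4.2) for positive cylinder densities. Any law of finite entropy is approximated by such laws, together with its entropy, by truncation and the Stone–Weierstrass theorem.

Finally, let $\theta=\delta_\mu\bar{\mathrm P}_t$, assume $\theta(F)=0$, and take $\vartheta=(1+\varepsilon F)\theta$. Its entropy is $\frac12\varepsilon^2\theta(F^2)+o(\varepsilon^2)$. Insert (4.2) in (1.2), divide by $\varepsilon$, and let $\varepsilon\to0$, then $r\to0$. This gives (4.3). ∎

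The Poincaré constant obtained in [Mar26] is $2C(K,t)\sup_\mu\sum_i|Z_i|^2_\mu$. In (4.3), twice the trace of the Gram matrix of the noise is replaced by its largest eigenvalue.

### 4.3. Averaged curvature and ergodicity

We call the semigroup *exponentially ergodic* if there are $\Lambda\in\mathscr P(\mathscr P)$ and $C,c>0$ such that
$$\sup_{\mu\in\mathscr P}\mathbf W_2(\delta_\mu\bar{\mathrm P}_t,\Lambda)\le Ce^{-ct},\qquad t\ge0 .$$
In that case $\Lambda$ is the unique invariant law.

If $\mu=\delta_z$, then $\mu_t=\delta_{\xi_t}$, where $\xi_t=\varphi_t(z,\delta_z)$ is the diffusion on $M$ with coefficients $Z_i(z,\delta_z)$. Taking $x=z$ in (3.3), we obtain a Feller diffusion $(\xi_t,u_t)$ on $SM$. Define $\kappa_-$ and $\kappa_+$ as the minimum and the maximum of
$$\int_{SM}h_0(u,\delta_z)\,d\eta(z,u)$$
over its invariant probability measures $\eta$. Limits of occupation measures are invariant, even when the starting point varies. Hence (3.3), with $\mu=\delta_z$, implies
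$$\limsup_{T\to\infty}\frac1T\sup_{SM}\mathbb E\log|v_T|\le-\frac{\kappa_-}2,\qquad\liminf_{T\to\infty}\frac1T\inf_{SM}\mathbb E\log|v_T|\ge-\frac{\kappa_+}2. \tag{4.4}$$

We use the following non-degeneracy assumption.

> **(ND)** There is a smooth immersion $(f_1,\dots,f_k):M\to\mathbb R^k$ such that $f_1$ is a Morse function with exactly one local maximum $z_*$, and $\nabla f_l=\sum_ic_{li}(\mu)Z_i(\cdot,\mu)$ for some continuous functions $c_{li}$ on $\mathscr P$.

Such a function $f_1$ exists on every closed manifold [Mor60]. The assumption places no restriction on $Z_0$, and it is preserved when arbitrary noise fields are added. It makes $\xi$ elliptic. By Doeblin's theorem, the law of $\xi_t$ then converges to a measure $\pi$ in total variation, exponentially fast and uniformly in the starting point.

**Theorem 4.4.**

1. *If (ND) holds and $\kappa_->0$, the semigroup is exponentially ergodic, with $\Lambda=\int_M\delta_{\delta_z}\,d\pi(z)$.*
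2. *If the semigroup is exponentially ergodic, then $\kappa_+>0$.*
3. *If $\kappa_+<0$, then for each $\alpha\in(0,\frac12]$ there is an invariant law carried by $\{\alpha\delta_x+(1-\alpha)\delta_y:x\ne y\}$.*

We need two lemmas. The first is an excursion estimate of a classical kind, proved in Appendix A.2.

**Lemma 4.5.** *Consider a Feller process with semigroup $\mathrm Q_t$ on a compact metric space, and a continuous function $V\ge0$ whose zero set is invariant. Assume that:*

- *$\mathrm Q_TV\le V/2$ on $\{V\le\delta\}$, for some $T,\delta>0$;*
- *for every starting point and every $\varepsilon>0$, there is a time at which the process lies in $\{V<\varepsilon\}$ with positive probability.*

*Then $\mathrm Q_{nT}V\le C\lambda^{-n}V$ everywhere, for some $C>0$ and $\lambda>1$.*

**Lemma 4.6.** *Assume (ND). For all $\mu,\nu\in\mathscr P$ and $\varepsilon>0$, there is $t$ such that*
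$$\mathbb P\big(W_2(\varphi_t(\cdot,\mu)_*\nu,\delta_{z_*})<\varepsilon\big)>0 .$$

*Proof.* For $b\in\mathbb R^k$, let $g_b$ be the time-one map of $\sum_lb_l\nabla f_l$. Let $\mathcal B$ be the basin of $z_*$ for the flow of $\nabla f_1$. Its complement is a finite union of stable manifolds of positive codimension, so it has zero volume.

On a small ball around $0$, the map $b\mapsto g_b(x)$ is a submersion for every $x$. By Fubini's theorem, $\nu(g_b^{-1}\mathcal B)=1$ for some $b$. Taking $b'=(s,0,\dots,0)$ with $s$ large, the map $g=g_{b'}\circ g_b$ satisfies $W_2(g_*\nu,\delta_{z_*})<\varepsilon/2$.

Let $b(t)$ equal $b$ on $[0,\tau]$ and $b'$ on $(\tau,2\tau]$. By Girsanov's theorem, the processes
$$W^i_t-\frac1\tau\int_0^t\sum_lb_l(s)c_{li}(\mu_s)\,ds,\qquad t\le 2\tau,$$
form a Brownian motion under a probability $\mathbb Q$ equivalent to $\mathbb P$. Under $\mathbb Q$, equation (3.1) acquires the drift $\tau^{-1}\sum_lb_l(t)\nabla f_l$.

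After rescaling time by $\tau$, the original drift is $O(\tau)$ and the diffusion coefficients are $O(\sqrt\tau)$. Gronwall's lemma gives
$$\sup_x\mathbb E_{\mathbb Q}\,d^2(\varphi_{2\tau}(x,\mu),g(x))\le C\tau .$$
Integrate against $\nu$ and take $\tau$ small. ∎

*Proof of Theorem 4.4.* We prove the first assertion in four steps.

*Step 1: tangent vectors at Dirac masses.* By (4.4), there is $T_0$ with $\mathbb E\log|v_{T_0}|\le-1$ on $SM$. By Lemma 3.2, we can fix $r\in(0,1)$ so small that
$$\sup_{SM}\mathbb E|v_{T_0}|^r\le1-r+Cr^2<1 .$$
By the Markov property, some multiple $T_1$ of $T_0$ satisfies $\sup_{SM}\mathbb E|v_{T_1}|^r\le\frac14$.

*Step 2: a Dirac mass and a point of zero mass.* The pair $(\varphi_t(z,\delta_z),\varphi_t(y,\delta_z))$ is a Feller diffusion on $M^2$. By Step 1 and Lemma 3.2, $\mathbb Ee^{r\ell_{T_1}(z,y,\delta_z)}\le\frac12$ when $d(z,y)$ is small. This is the first hypothesis of Lemma 4.5 for the function $d^r$. The second follows from Lemma 4.6, with $\mu=\delta_z$ and $\nu=\frac12(\delta_z+\delta_y)$. Hence there is $T$ such that
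$$\mathbb Ee^{r\ell_T(z,y,\delta_z)}\le\tfrac14\qquad\text{for all }y\ne z .$$
By uniform continuity on $\widehat M\times\mathscr P$, there is $\delta'>0$ such that
$$\mathbb E\,d^r(\varphi_T(z,\mu),\varphi_T(y,\mu))\le\tfrac12d^r(z,y)\quad\text{for all }y\in M,\text{ whenever }W_2(\mu,\delta_z)\le\delta'. \tag{4.5}$$
The point $y$ in (4.5) need not be close to $z$. This is what controls the distant part of the mass.

*Step 3: arbitrary measures.* Set
$$V(\mu)=\min_{z\in M}\int_Md^r(z,y)\,d\mu(y),$$
and let $z(\mu)$ be a measurable choice of minimizer. The function $V$ is continuous and vanishes exactly on Dirac masses. Moreover,
$$W_2^2(\mu,\delta_{z(\mu)})\le\mathrm{diam}(M)^{2-r}\,V(\mu). \tag{4.6}$$
If $V(\mu)$ is small, (4.5) therefore applies with $z=z(\mu)$, and
$$\mathbb EV(\mu_T)\le\int_M\mathbb E\,d^r(\varphi_T(z,\mu),\varphi_T(y,\mu))\,d\mu(y)\le\tfrac12V(\mu).$$
Lemma 4.6 with $\nu=\mu$ allows a second application of Lemma 4.5, now on $\mathscr P$. We obtain $\sup_\mu\mathbb EV(\mu_{nT})\le C\lambda^{-n}$.

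*Step 4: convergence of laws.* Let $\vartheta_n$ be the law of $\delta_{z(\mu_{nT})}$. By Step 3 and (4.6), $\mathbf W_2(\delta_\mu\bar{\mathrm P}_{nT},\vartheta_n)\le C\lambda^{-n/2}$. Since $\vartheta_n$ is carried by Dirac masses, the ergodicity of $\xi$ gives $\mathbf W_2(\vartheta_n\bar{\mathrm P}_s,\Lambda)\le Ce^{-cs}$. Theorem 4.1, with the finite constant $K_2$, yields
$$\mathbf W_2(\delta_\mu\bar{\mathrm P}_{nT+s},\Lambda)\le Ce^{|K_2|s/2}\lambda^{-n/2}+Ce^{-cs}.$$
Write $t=nT+s$ with $s\in[\varepsilon t,\varepsilon t+T]$. For $\varepsilon$ small, both terms decay exponentially in $t$. This proves the first assertion.

For the other two, start from $\alpha\delta_x+(1-\alpha)\delta_y$ with $x\ne y$. The two atoms $(X_t,Y_t)$ form a Feller diffusion on $M^2$. Write $\rho_t=d(X_t,Y_t)$.

*Second assertion.* The Dirac masses form a closed invariant set, so they carry $\Lambda$. Taking $\alpha=\frac12$, we deduce $\mathbb E\rho_t\le Ce^{-ct}$.

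Suppose that $\kappa_+\le0$. By (4.4) and Lemma 3.2, there are $T$ and $\delta$ such that $\mathbb E\ell_T(x,y,\frac12(\delta_x+\delta_y))\ge-cT/2$ whenever $0<d(x,y)\le\delta$. This expectation is bounded below everywhere. The Markov property gives
$$\mathbb E\log\rho_{nT}\ge\log\rho_0-\frac{cnT}2-C\sum_{k\geq0}\mathbb P(\rho_{kT}>\delta)\ge-\frac{cnT}2-C' .$$
Jensen's inequality gives $\mathbb E\log\rho_{nT}\le-cnT+C$, a contradiction for large $n$.

*Third assertion.* As in Step 1, (4.4) provides $T,r>0$ with $\sup_{SM}\mathbb E|v_T|^{-r}<1$. By Lemma 3.2, there are $\zeta<1$ and $C$ such that, for all $x\neq y$,
$$\mathbb E\rho_T^{-r}\le\zeta\rho_0^{-r}+C,\qquad\sup_{t\le T}\mathbb E\rho_t^{-r}\le C\rho_0^{-r}.$$
Hence $\sup_t\mathbb E\rho_t^{-r}<\infty$. Any limit of the occupation measures of $(X_t,Y_t)$ is invariant and integrates $d^{-r}$, so it does not charge the diagonal. Its image in $\mathscr P$ is the required law. ∎

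**Corollary 4.7.** *Assume (ND). Assume also that $\dim M=1$, or that the pairs $(\nabla f_l(z),\mathrm{Hess}f_l(z))$ span $T_zM\oplus\mathrm{Sym}^2T_z^*M$ for every $z$. Then $\kappa_-=\kappa_+=:\kappa$, and the semigroup is exponentially ergodic if and only if $\kappa>0$.*

*Proof.* In both cases, the diffusion induced by $(\xi_t,u_t)$ on the projective bundle is elliptic. This bundle is compact and connected, so the invariant measure is unique. Since $h_0$ is even in $u$, we get $\kappa_-=\kappa_+$. Apply Theorem 4.4. ∎

When $\kappa=0$, exponential ergodicity fails. We do not decide whether the invariant law is unique in that case.

## 5. Examples

### 5.1. Lifts of equations on $M$

Suppose that the $Z_i$ do not depend on $\mu$. The condition $\mathrm{HC}(K)$ of [Mar26] reads $h_2\ge K$. It is shown in [Mar26, §5.1] that it implies $\mathrm{IWC}(K)$, and that the converse holds on $\mathbb S^1$.

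**Proposition 5.1.** *For lifted equations on any closed manifold, $\mathrm{HC}(K)$, $\mathrm{IWC}(K)$ and $\mathrm{IWC}^\sharp_2(K)$ are equivalent.*

*Proof.* Each condition implies the next, and the last implies the first by Corollary 4.2. ∎

### 5.2. Measure-dependent noise on spheres

On $\mathbb S^m\subset\mathbb R^{m+1}$, take $Z_0=0$ and $Z_i=\nabla x_i$ for $1\le i\le m+1$. Then $\nabla_uZ_i=-x_iu$ and $h_r=m-r$. In particular $K_2=m-2$.

Rotate the pair $(Z_1,Z_2)$ by the angle $\omega\mu(x_1)$. By Lévy's characterization the semigroup is unchanged, so $K_2$ is still $m-2$. On the other hand, the expression in $\mathrm{IWC}(K)$ becomes
$$-\omega^2\langle\nabla x_1,U\rangle_\mu^2\big(|\nabla x_1|_\mu^2+|\nabla x_2|^2_\mu\big)+O(1+|\omega|).$$
Thus the best constant in $\mathrm{IWC}(K)$ tends to $-\infty$ as $\omega\to\infty$.

The next example cannot be handled by any rewriting of the equation.

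**Proposition 5.2.** *On $\mathbb S^5$, let $f=x_1x_2$. Add to the six fields $\nabla x_i$ the noise field*
$$Z_7=\varepsilon\sin\big(\sqrt5\,\mu(f)/\varepsilon\big)\nabla f .$$
*For small $\varepsilon>0$, we have $K_{3/2}>0$ and $K_2\le-1$. Hence the semigroup contracts $\mathbf W_{3/2}$ exponentially, although no SDE generating it satisfies $\mathrm{IWC}(0)$.*

*Proof.* We have $|\nabla f|\le1$ and, for unit $U$,
$$D_UZ_7=\sqrt5\cos\big(\sqrt5\,\mu(f)/\varepsilon\big)\langle\nabla f,U\rangle_\mu\nabla f+O_{L^2}(\varepsilon).$$
Choose $a=0$ and put $s=\langle\nabla f,U\rangle_\mu^2$. The first six fields contribute at least $3$ to $\mathfrak c_{3/2}(U)$, so
$$\mathfrak c_{3/2}(U)\ge3-5s(1-s/2)-O(\varepsilon)\ge\tfrac12-O(\varepsilon).$$

Now take $\mu=\frac12(\delta_{e_1}+\delta_{-e_1})$ and $U=\nabla f$. Then $|U|_\mu=1$, $Z_7=0$, and $D_UZ_7=\sqrt5\,U$ is orthogonal to all the $Z_j$. The curvature term equals $4$, so $\mathfrak c_2(U)\le4-5$. Theorem 4.1 concludes the proof. ∎

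### 5.3. Interacting particles

**Proposition 5.3.** *On $\mathbb S^m$, $m\ge1$, let $\gamma>0$, let $w$ be any smooth function, and take*
$$Z_i=\gamma\nabla x_i,\qquad Z_0(x,\mu)=\nabla_x\int w(x\cdot y)\,d\mu(y).$$
*The semigroup is exponentially ergodic if and only if $m\gamma^2+2w'(1)>0$. If this number is negative, there are uncountably many mutually singular invariant laws.*

*Proof.* The coordinate functions satisfy (ND). At $(z,\delta_z)$ we have $\nabla_uZ_0=-w'(1)u$. Hence $h_0(u,\delta_z)=m\gamma^2+2w'(1)$ for all $u\in S_z\mathbb S^m$. Apply Theorem 4.4. ∎

For the Kuramoto interaction $w(s)=\beta s$, the exact range of exponential ergodicity is thus $\beta>-m\gamma^2/2$. For comparison, $h_2(u,\delta_z)=(m-2)\gamma^2+2\beta\,x\cdot z$ for $u\in S_x\mathbb S^m$. By Corollary 4.2, $\mathrm{IWC}(K)$ with $K>0$ requires $|\beta|<(m-2)\gamma^2/2$, which is impossible for $m\le2$.

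Finally, let $M$ be any closed manifold, isometrically embedded in $\mathbb R^d$. Take $Z_l=\nabla f_l$ with the $f_l$ as in (ND), and
$$Z_0(x,\mu)=-\frac\beta2\nabla_x\int|x-y|^2d\mu(y).$$
Then $\nabla_uZ_0=-\beta u$ at $(z,\delta_z)$, so $\kappa_-\ge2\beta-C$ with $C$ independent of $\beta$. The semigroup is exponentially ergodic for all large $\beta$. If $M$ is not simply connected, Corollary 4.2 nevertheless gives $K_p\le0$ for every $p$.

## A. Appendix

### A.1. Proof that (B) implies (ii)

The short-time expansion in Step 1 is in the spirit of [Vey11].

*Step 1: a two-point inequality.* Let $\rho=d_n^2$. Take $\mathbf x\ne\mathbf y$ with every $d(x_k,y_k)$ smaller than the injectivity radius, so that $\rho$ is smooth near $(\mathbf x,\mathbf y)$. Let $(X_t,Y_t)$ be a $W_p$-optimal coupling of $\delta_{\mathbf x}\mathrm P^n_t$ and $\delta_{\mathbf y}\mathrm P^n_t$.

Let $\zeta$ and $\zeta'$ be their normal coordinates at $\mathbf x$ and $\mathbf y$, cut off outside small balls. These balls are left with probability $o(t)$. By Itô's formula,
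$$\mathbb E\zeta=tA_0(\mathbf x)+o(t),\qquad\mathbb E\,\zeta\otimes\zeta=t\sum_iA_i(\mathbf x)\otimes A_i(\mathbf x)+o(t),\qquad\mathbb E|\zeta|^3=o(t),$$
and similarly for $\zeta'$.

Along a sequence $t\to0$, the tensor $t^{-1}\mathbb E\,\zeta\otimes\zeta'$ converges. The joint matrix of second moments is nonnegative, so the limit has the form $\sum_{i,j}O_{ij}A_j(\mathbf x)\otimes A_i(\mathbf y)$ with $\|O\|_{\mathrm{op}}\le1$. By Taylor's formula,
$$t^{-1}\big(\mathbb E\rho^{p/2}(X_t,Y_t)-\rho^{p/2}(\mathbf x,\mathbf y)\big)$$
converges to an affine function of $O$. By (1.4), the limit is at most $-\frac{pK}2\rho^{p/2}$.

The extreme points of the operator unit ball are the orthogonal matrices. The same bound therefore holds for some orthogonal $O$. Set $B_0=(A_0(\mathbf x),A_0(\mathbf y))$ and $B_i=(\sum_jO_{ij}A_j(\mathbf x),A_i(\mathbf y))$. The bound reads
$$d\rho(B_0)+\frac12\sum_i\mathrm{Hess}\,\rho(B_i,B_i)+\frac{p-2}{4\rho}\sum_id\rho(B_i)^2\le-K\rho. \tag{A.1}$$

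*Step 2: passage to a general measure.* Fix $\mu$ and a continuous $U$ with $|U|_\mu=1$. For small $\varepsilon$, let $T_\varepsilon(x)=\exp_x(\varepsilon U(x))$. Apply (A.1) with $y_k=T_\varepsilon(x_k)$, and let $n\to\infty$ with $\mu_{\mathbf x}\to\mu$. Along a subsequence, the orthogonal matrices converge to some $O^\varepsilon$.

The quantities $\rho$, $d\rho(B_i)$ and $\mathrm{Hess}\,\rho(B_i,B_i)$ are integrals against $\mu_{\mathbf x}$ of uniformly convergent continuous functions. Thus (A.1) passes to the limit, with $\rho=\varepsilon^2$.

Put $b_0=Z_0(\cdot,\mu)$ and $b_i=\sum_jO_{ij}^\varepsilon Z_j(\cdot,\mu)$. Let $c_i(x)$ be the parallel transport to $x$ of $Z_i(T_\varepsilon x,(T_\varepsilon)_*\mu)$. Uniformly in $x$,
$$c_i=Z_i+\varepsilon D_UZ_i+o(\varepsilon).$$
The first variation formula gives $d\rho(B_i)=2\varepsilon\langle c_i-b_i,U\rangle_\mu$.

In a parallel frame, the Jacobi field with end values $b_i$ and $c_i$ differs from $J_i(s)=(1-s)b_i+sc_i$ by a field which vanishes at both ends and is $O(\varepsilon^2)$ in $\mathcal C^1$. The second variation formula therefore gives
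$$\tfrac12\mathrm{Hess}\,\rho(B_i,B_i)=|c_i-b_i|_\mu^2-\varepsilon^2\int_0^1\langle R(U,J_i)J_i,U\rangle_\mu\,ds+O(\varepsilon^3).$$
Dividing (A.1) by $\varepsilon^2$, we find
$$2\langle D_UZ_0,U\rangle_\mu+\sum_i\Big|\frac{c_i-b_i}\varepsilon\Big|^2_{p,U}-\sum_i\int_0^1\langle R(U,J_i)J_i,U\rangle_\mu\,ds\le-K+o(1). \tag{A.2}$$

*Step 3: the limit $\varepsilon\to0$.* Write $Z=(Z_i)_{i\ge1}$ and $b=(b_i)_{i\ge1}$. Since $p>1$, (A.2) shows that $(Z-b)/\varepsilon$ is bounded in $L^2(\mu)^N$.

The vector $b$ lies on the orbit of $Z$ under the orthogonal group. This orbit is a compact embedded submanifold of a finite-dimensional space, whatever the rank of $Z$. Its tangent space at $Z$ is $\mathfrak{so}(N)Z$. Along a subsequence, $(Z-b)/\varepsilon$ therefore converges to $aZ$ for some $a\in\mathfrak{so}(N)$. It follows that
$$\frac{c_i-b_i}\varepsilon\to D_UZ_i+\sum_ja_{ij}Z_j,\qquad J_i\to Z_i\qquad\text{in }L^2(\mu).$$
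Now (A.2) gives $\mathfrak c_p(U)\ge K$. ∎

### A.2. Proof of Lemma 4.5

Let $(X_n)$ be the process observed at the times $nT$, and set
$$\tau=\inf\{n\geq0:V(X_n)>\delta\},\qquad\tau'=\inf\{n\geq0:V(X_n)<\delta/2\}.$$
The function $\sup_{s\le T}\mathrm Q_sV$ is continuous and vanishes on $\{V=0\}$. The second hypothesis therefore implies that, from every point, the chain reaches the open set $\{V<\delta/2\}$ with positive probability. By the Feller property and compactness, $\tau'$ has uniformly geometric tails. Choose $\lambda\in(1,2)$ with $\sup_x\mathbb E_x\lambda^{\tau'}\le\frac32$.

Let $a_n=\max_{k\le n}\sup_x\lambda^k\mathbb E_xV(X_k)$, which is finite. The process $\lambda^{k\wedge\tau}V(X_{k\wedge\tau})$ is a supermartingale. Hence
$$\lambda^k\mathbb E_x[V(X_k);\tau>k]\le V(x),\qquad\mathbb E_x[\lambda^\tau;\tau\le k]\le V(x)/\delta .$$
The strong Markov property at $\tau$ gives, for $k\le n$,
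$$\lambda^k\mathbb E_xV(X_k)\le(1+a_n/\delta)V(x). \tag{A.3}$$
Using (A.3) after time $\tau'$, and bounding $V$ by its maximum on $\{\tau'>k\}$, we obtain
$$a_n\le\frac32\Big(\max V+\frac\delta2+\frac{a_n}2\Big).$$
Thus $a_n\le6\max V+3\delta$ for every $n$, and (A.3) proves the lemma. ∎

## Notation table

| Symbol | Meaning |
|---|---|
| $\mathbf W_p$ | $p$-Wasserstein distance on $\mathscr P(\mathscr P)$ |
| $\bar{\mathrm P}_t$, $\mathrm P_t^n$ | Semigroups on $\mathscr P$ and on $M^n$ |
| $\nabla Z$, $D_UZ$, $\bar\nabla_UZ$ | Derivative at fixed measure, full derivative, Otto connection |
| $\mathfrak C_p$, $\mathfrak c_p$, $K_p$ | The two curvature expressions and their common infimum |
| $h_r$ | Curvature at fixed measure |
| $\kappa_\pm$ | Extreme stationary averages of $h_0$ at Dirac masses |
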